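\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem*{note}{Note}
\numberwithin{equation}{section}

\title{The Cardinality of Sumsets with Different Summands:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murphy, Palsson and Petridis found the asymptotically sharp upper bound for $|A+B_1+\dots+B_h|$ in terms of $|A|$ and the $|A+B_i|$, where $A,B_1,\dots,B_h$ are finite sets in a commutative group. We give a short, self-contained proof of their theorem that uses no graph theory. The error term is explicit and the bound holds for every value of $|A|$.
\end{abstract}

\section{Introduction}

Let $A,B_1,\dots,B_h$ be finite non-empty subsets of a commutative group $G$. How large can the sumset
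\[
A+B_1+\dots+B_h=\{a+b_1+\dots+b_h : a\in A,\ b_i\in B_i\}
\]
be, if the cardinalities of $A$ and of each $A+B_i$ are known? The order of magnitude is given by the following bound, which comes from work of Ruzsa \cite{Ruzsa1989,Ruzsa2009} and of Balister and Bollob\'as \cite{BB}.

\begin{theorem}\label{Existing}
If $|A|=m$ and $|A+B_i|\le\alpha_i m$ for $1\le i\le h$, then
\[
|A+B_1+\dots+B_h|\le \alpha_1\cdots\alpha_h\, m^{2-1/h}.
\]
\end{theorem}

Murphy, Palsson and Petridis \cite{MPP} showed that, as $m\to\infty$, the best constant in this inequality is
\[
c_h=\frac{(1-1/h)^{h-1}}{h}.
\]
The lower bound comes from their adaptation of a construction of Ruzsa.

\begin{example}\label{Example}
For every $h\ge2$ there are sets $A,B_1,\dots,B_h$, with $m=|A|$ arbitrarily large, such that for $\alpha_i=|A+B_i|/m$ we have
\[
|A+B_1+\dots+B_h|\ge c_h\,\alpha_1\cdots\alpha_h\Big(m^{2-1/h}+\big(1-\tfrac1h+o(1)\big)m^{2-2/h}\Big).
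\]
\end{example}

The main theorem of \cite{MPP} is the matching upper bound
\begin{equation}\label{MPP}
|A+B_1+\dots+B_h|\le c_h\,\alpha_1\cdots\alpha_h\big(m^{2-1/h}+O(m^{2-2/h})\big).
\end{equation}
We prove it in the following explicit form, in which $e$ is the base of the natural logarithm.

\begin{theorem}\label{Main}
Let $h\ge2$ and $m\ge1$ be integers and let $\alpha_1,\dots,\alpha_h$ be positive reals. If $|A|=m$ and $|A+B_i|\le\alpha_i m$ for $1\le i\le h$, then
\[
|A+B_1+\dots+B_h|\le \alpha_1\cdots\alpha_h\big(c_h\,m^{2-1/h}+e\,m^{2-2/h}\big).
\]
\end{theorem}

\begin{note}
For $h=1$, with $c_1=1$, inequality \eqref{MPP} is just the hypothesis. At the end of Section~\ref{Proof of main} we check that the constant implied in \eqref{MPP} can be taken independent of $h$ once $m$ is large.
\end{note}

Most of \cite{MPP} is spent on a Pl\"unnecke-type inequality, with the best constant, for sumsets from which a component has been removed. That inequality is obtained by extending Pl\"unnecke's graph method \cite{Plunnecke} to square commutative hypercube graphs and their products. Our main observation is that the best constant is not needed there. A counting argument supplies the leading term of \eqref{MPP}, and a loss of $e^{h-1}$ in the Pl\"unnecke-type inequality affects only the error term. With this loss allowed, the inequality follows in a few lines from the idea behind Petridis's lemma \cite{PetNew}.

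The outline is inherited from \cite{MPP} and from Petridis's earlier work on equal summands \cite{PetHigher}: split $A$ into blocks, use the better of two estimates on each block, and maximise $\mu^{h-1}(1-\mu)$. We remove the blocks starting with the fastest growing one, which turns this step into a plain induction. No reduction to equal or rational $\alpha_i$ is required.

Section~\ref{History} sets out the two inequalities behind Theorem~\ref{Existing}. Section~\ref{Proof of main} adds the Pl\"unnecke-type inequality and deduces Theorem~\ref{Main}. Section~\ref{Examples}, which is not needed for the upper bound, verifies Example~\ref{Example}. Section~\ref{Submodularity} contains two postponed proofs. No result is assumed from the literature.

\section{Proof of Theorem \ref{Existing}}\label{History}

All sets below are finite subsets of $G$, and $\emptyset+C=\emptyset$. We write
\[
B=B_1+\dots+B_h,\qquad P=\alpha_1\cdots\alpha_h,\qquad r=\Big(\frac{|B|}{P}\Big)^{1/h},\qquad
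f(X)=\frac1h\sum_{i=1}^h\frac{|X+B_i|}{\alpha_i}.
\]
These definitions make sense for any positive $\alpha_i$. The hypotheses of Theorems~\ref{Existing} and~\ref{Main} give $f(A)\le m$.

The first inequality is the counting argument. For $Z=\emptyset$ it is a form of an inequality of Balister and Bollob\'as \cite{BB}, proved by entropy in \cite{MMT}. The proof below adapts to different summands an argument from \cite[Section 4]{PetHigher}.

\begin{lemma}\label{Counting}
If $Z\subseteq X$, then
\[
|X+B|-|Z+B|\le P\,r^{h-1}\big(f(X)-f(Z)\big).
\]
\end{lemma}

\begin{proof}
Both sides telescope, so we may assume that $X=Z\cup\{a\}$. Put
\[
B_i'=\{b\in B_i: a+b\notin Z+B_i\},\qquad \delta=f(X)-f(Z)=\frac1h\sum_{i=1}^h\frac{|B_i'|}{\alpha_i}.
\]
If $a+b_1+\dots+b_h\notin Z+B$, where $b_i\in B_i$, then $b_i\in B_i'$ for every $i$. So the left-hand side is at most $\prod_i|B_i'|$, which is at most $P\delta^h$ by the AM--GM inequality. It is also at most $|a+B|=Pr^h$. Finally, $\min\{\delta,r\}^h\le r^{h-1}\delta$.
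\end{proof}

The second inequality is due to Ruzsa, who used Pl\"unnecke's graphs. Nair, Namayandeh and Zhu \cite{NNZ} have recently derived it from an entropy inequality for couplings. We prove it in Section~\ref{Submodularity}.

\begin{theorem}[Ruzsa, \cite{Ruzsa1989}]\label{Ruzsa}
For every non-empty set $X$ we have $|X|^{h-1}|B|\le\prod_{i=1}^h|X+B_i|$.
\end{theorem}

Together with the AM--GM inequality, this gives for non-empty $X$
\begin{equation}\label{lower}
f(X)\ge\Big(\frac1P\prod_{i=1}^h|X+B_i|\Big)^{1/h}\ge r\,|X|^{1-1/h}.
\end{equation}
Taking $X=A$ shows that $r\le m^{1/h}$. Theorem~\ref{Existing} is now Lemma~\ref{Counting} with $X=A$ and $Z=\emptyset$.

\section{Proof of Theorem \ref{Main}}\label{Proof of main}

Lemma~\ref{Counting} is wasteful for sets on which $f$ grows slowly. For those we use the next lemma, also proved in Section~\ref{Submodularity}. It takes the place of \cite[Lemma 3.2]{MPP}.

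\begin{lemma}[Pl\"unnecke-type inequality]\label{Key}
Let $X$ be a set and $\lambda\ge0$. Suppose that $f(X)-f(Y)\le\lambda|X\setminus Y|$ for all $Y\subseteq X$. Then for all $Z\subseteq X$
\[
|X+B|-|Z+B|\le e^{h-1}\lambda^h P\,|X\setminus Z|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main}]
Set $\mu=r\,m^{-1/h}$. By \eqref{lower}, we have $f(X)\ge\mu|X|$ for all $X\subseteq A$. In particular $0<\mu\le1$. We show by induction on $|X|$ that every $X\subseteq A$ satisfies
\begin{equation}\label{induction}
\frac{|X+B|}{P}\le r^{h-1}\big(f(X)-\mu|X|\big)+e\mu r^{h-2}f(X).
\end{equation}
For $X=\emptyset$ both sides vanish. Otherwise, choose $Z\subsetneq X$ to maximise
\[
\lambda=\frac{f(X)-f(Z)}{|X\setminus Z|}.
\]
Then $X$ and $\lambda$ satisfy the hypothesis of Lemma~\ref{Key}. Since the empty set is a candidate for $Z$, we also have $\lambda\ge\mu$. Put $s=\min\{r,e\lambda\}$. The better of Lemmas~\ref{Counting} and~\ref{Key} gives
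\begin{equation}\label{step}
\frac{|X+B|-|Z+B|}{P\,|X\setminus Z|}\le\lambda s^{h-1}
=(\lambda-\mu)s^{h-1}+\mu s^{h-1}
\le(\lambda-\mu)r^{h-1}+e\mu\lambda r^{h-2}.
\end{equation}
Multiply by $|X\setminus Z|$ and add \eqref{induction} for $Z$. As $\lambda|X\setminus Z|=f(X)-f(Z)$, the result is \eqref{induction} for $X$.

Now take $X=A$ and use $f(A)\le m$ and $r=\mu m^{1/h}$:
\[
\frac{|A+B|}{P}\le\mu^{h-1}(1-\mu)\,m^{2-1/h}+e\mu^{h-1}m^{2-2/h}.
\]
On $[0,1]$ the function $\mu^{h-1}(1-\mu)$ is largest at $\mu=1-1/h$, where it equals $c_h$. The theorem follows.
\end{proof}

\begin{note}
For $h\ge3$ one may bound $\mu s^{h-1}$ in \eqref{step} by $e\mu\cdot\lambda s^{h-2}$ and split $\lambda s^{h-2}$ in the same way. This gives
\[
\lambda s^{h-1}\le(\lambda-\mu)(r^{h-1}+e\mu r^{h-2})+e^2\mu^2\lambda r^{h-3},
\]
and the same induction yields
\[
|A+B|\le P\big(c_h(m^{2-1/h}+e\,m^{2-2/h})+e^2m^{2-3/h}\big).
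\]
So for $h\ge3$ and $m$ large in terms of $h$, the constant implied in \eqref{MPP} can be taken to be $3$. For $h=2$, Theorem~\ref{Main} gives $4e$.
\end{note}

\section{Examples}\label{Examples}

We use the construction of \cite[Section 4]{MPP} and keep one more term in the calculation. Let $a$ be a large multiple of $h-1$, let $b$ be a multiple of $a$, and put $k=a^{h-1}/(h-1)$. In $G=\mathbb Z_b^h\times\mathbb Z$, let $B_i$ be the $i$th copy of $\mathbb Z_b$ and let
\[
A=\big(H^h\times\{0\}\big)\cup\big(\{0\}\times\{1,\dots,k\}\big),
\]
where $H$ is the subgroup of $\mathbb Z_b$ of order $a$. Then $m=a^h+k$, $|A+B_i|=b(a^{h-1}+k)=hkb$ and $|A+B|=(k+1)b^h$. Hence
\[
\frac{|A+B|}{P}\ge\frac{m^h}{h^hk^{h-1}}=c_h\,m^{2-1/h}\Big(1+\frac1{(h-1)a}\Big)^{(h-1)^2/h}.
\]
Since $a\sim m^{1/h}$, this proves Example~\ref{Example}. In particular, the exponent of the error term in Theorem~\ref{Main} cannot be lowered.

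\section{Submodularity}\label{Submodularity}

It remains to prove Lemma~\ref{Key} and Theorem~\ref{Ruzsa}. Inequality \eqref{Petridis} below extends Petridis's lemma \cite[Proposition 2.1]{PetNew}, which corresponds to $h=1$ and $Z=\emptyset$. We prove it by submodularity, a way of viewing that lemma which is due to Tao \cite{Tao}, building on work of Hamidoune.

\begin{proof}[Proof of Lemma \ref{Key}]
For any set $W$, an element of $X+B_i$ that lies outside $W+B_i$ also lies outside $(X\cap W)+B_i$. Therefore
\[
f(W\cup X)-f(W)\le f(X)-f(X\cap W)\le\lambda|X\setminus W|.
\]
Thus $\varphi(W)=f(W)-\lambda|W|$ never increases when $X$ is adjoined to $W$. Since $\varphi$ is translation invariant, the same holds for every translate of $X$.

Given a set $C$, start from $Z+C$ and adjoin the translates $X+c$, $c\in C$, one at a time. We arrive at $X+C$, so $\varphi(X+C)\le\varphi(Z+C)$. In terms of $u(C)=|X+C|-|Z+C|\ge0$, this says
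\begin{equation}\label{Petridis}
\sum_{i=1}^h\frac{u(C+B_i)}{\alpha_i}\le h\lambda\,u(C).
\end{equation}
Iterating $h$ times from $C=\{0\}$, we obtain
\[
\sum_{1\le i_1,\dots,i_h\le h}\frac{u(B_{i_1}+\dots+B_{i_h})}{\alpha_{i_1}\cdots\alpha_{i_h}}\le(h\lambda)^h\,|X\setminus Z|.
\]
All the terms are non-negative, and the $h!$ terms with distinct indices each equal $u(B)/P$. The lemma follows because $h^h/h!=\prod_{j=1}^{h-1}(1+1/j)^j\le e^{h-1}$.
\end{proof}

Ruzsa's inequality follows by the tensor power trick, which he also used in this context (see \cite{Ruzsa2009}).

\begin{proof}[Proof of Theorem \ref{Ruzsa}]
The statement does not involve the $\alpha_i$, so in this proof we may take $\alpha_i=|X+B_i|/|X|$. Then $f(X)=|X|$. Choose a non-empty $X'\subseteq X$ that minimises $\lambda=f(X')/|X'|$, so that $\lambda\le1$. Every $Y\subseteq X'$ has $f(Y)\ge\lambda|Y|$, and hence $f(X')-f(Y)\le\lambda|X'\setminus Y|$. Lemma~\ref{Key}, applied to $X'$ with $Z=\emptyset$, gives $|B|\le|X'+B|\le e^{h-1}P|X|$. That is,
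\[
|X|^{h-1}|B|\le e^{h-1}\prod_{i=1}^h|X+B_i|.
\]
Apply this to the Cartesian powers $X^n,B_1^n,\dots,B_h^n$ in $G^n$. Each cardinality is raised to the $n$th power, while the constant is unchanged. Taking $n$th roots and letting $n\to\infty$ completes the proof.
\end{proof}

\end{document}
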